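# A coupling proof that directed information is the value of causal side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permuter, Kim and Weissman proved that proportional betting is log-optimal in horse races with causal side information, and that the side information is worth exactly the directed information. The standard proofs rest on Jensen's or Gibbs' inequality. We give a self-contained proof that uses neither. Each race is run twice over the same random distances, once with the true probabilities as the horses' speeds and once with the gambler's bets as their speeds. The two winning times have the same law, and the theorem follows because no horse finishes before the winner. The simplification is in the inequality used: the proof is not shorter than the most compressed textbook argument.

## 1. The theorem

Let $X_1,\dots,X_n\in\{1,\dots,m\}$ be the winners of $n$ races, and let $Y_1,\dots,Y_n$ be discrete side information. Their joint law is arbitrary. Write $X^i=(X_1,\dots,X_i)$, and take $\log$ to base 2.

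Before race $i$ the gambler sees the *history* $(X^{i-1},Y^i)$. A *strategy* $b$ assigns to each history a probability vector $b_i(\cdot)=b(\cdot\mid X^{i-1},Y^i)$, giving the fractions of wealth staked on the horses. Horse $x$ pays odds $o(x\mid X^{i-1})\in(0,\infty)$. With $o(X^n)=\prod_i o(X_i\mid X^{i-1})$, the final wealth and the growth are

$$
S_b=o(X^n)\prod_{i=1}^n b_i(X_i),\qquad W(b)=\mathbb E\log S_b .
$$

Since $S_b$ is bounded, $W(b)$ is well defined in $[-\infty,\infty)$. The *proportional strategy* $p$ is

$$
p_i(x)=\Pr(X_i=x\mid X^{i-1},Y^i),
$$

with an arbitrary choice on histories of probability zero. The causally conditional entropy and Massey's directed information [3] are

$$
H(X^n\Vert Y^n)=\sum_{i=1}^n H(X_i\mid X^{i-1},Y^i)=-\sum_{i=1}^n\mathbb E\log p_i(X_i),
$$

$$
I(Y^n\to X^n)=\sum_{i=1}^n\bigl[H(X_i\mid X^{i-1})-H(X_i\mid X^{i-1},Y^i)\bigr].
$$

These quantities are finite because $u\log u$ is bounded on $[0,1]$.

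**Theorem** (Permuter, Kim and Weissman [1, Theorem 1 and Corollary 1]).

**(a)** For every $n$,

$$
\max_b W(b)=W(p)=\mathbb E\log o(X^n)-H(X^n\Vert Y^n).
$$

**(b)** This maximum exceeds the maximum over strategies that ignore the side information by exactly $I(Y^n\to X^n)$. Thus causal side information increases the optimal growth rate by $\frac1n I(Y^n\to X^n)$.

## 2. Known proofs and what is new

### Known proofs

Kelly [4] proved the i.i.d. case. The general proof in [1], repeated in the journal version [2], uses the causally conditioned products

$$
b(x^n\Vert y^n)=\prod_i b(x_i\mid x^{i-1},y^i),\qquad
p(y^n\Vert x^{n-1})=\prod_i p(y_i\mid y^{i-1},x^{i-1}).
$$

It applies Jensen's inequality to $S_b/S_p$, factors the joint law, and concludes from the identity

$$
\sum_{x^n,y^n}p(y^n\Vert x^{n-1})\,b(x^n\Vert y^n)=1. \tag{1}
$$

Hirono and Hidaka [6] obtain the growth bound by applying Jensen's inequality to a Jarzynski-type equality. Quinn, Kiyavash and Coleman [7] give the corresponding result for prediction under logarithmic loss.

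The simplest proof I know applies the textbook argument [5, Chapter 6] to each history separately, a decomposition that also appears in [1, Section IV-B]. One writes

$$
W(b)-W(p)=\sum_i\mathbb E\log\frac{b_i(X_i)}{p_i(X_i)},
$$

conditions the $i$-th term on the history, and uses Gibbs' inequality. That inequality in turn follows from $\ln t\le t-1$:

$$
\sum_{x:\,p_i(x)>0}p_i(x)\ln\frac{b_i(x)}{p_i(x)}
\le\sum_{x:\,p_i(x)>0}\bigl(b_i(x)-p_i(x)\bigr)\le 0. \tag{2}
$$

Both routes form a likelihood ratio and bound its logarithm by concavity.

### What is new

We replace that step by a comparison that holds on almost every sample path. A *unit exponential* is a random variable $T$ with $\Pr(T>t)=e^{-t}$ for $t\ge0$.

**Proposition.** For every strategy $b$, one can construct $(X^n,Y^n)$ with its given law, together with unit exponentials $T_1,\dots,T_n$ and $T'_1,\dots,T'_n$, so that

$$
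S_b\prod_{i=1}^nT_i'\;\le\;S_p\prod_{i=1}^nT_i\qquad\text{almost surely.}\tag{3}
$$

The extra factors cancel on taking expected logarithms, which gives the theorem.

The tool is classical: it is the race of exponential clocks, known after taking logarithms as the Gumbel-max trick. Li and El Gamal [8] use such races in information theory. Hazan et al. [9] express entropy through the winning Gumbel perturbation. Berthet et al. [10] develop the convex duality of perturbed maxima, in which the expected one-race inequality is implicit as a Fenchel–Young inequality. Comparing gamblers after randomizing their capital is an idea of Bell and Cover [11], who use a different randomization.

To my knowledge, the wealth comparison (3) and its use to prove the theorem are new. No result from the cited papers is assumed below.

## 3. The proof

### One race

Let $L(1),\dots,L(m)$ be independent unit exponentials, and let $q$ be a probability vector. Horse $x$ runs the distance $L(x)$ at speed $q(x)$; a horse of speed zero never finishes. At time $s$, horse $x$ has not yet finished with probability $e^{-q(x)s}$. Ties for first place have probability zero, and the winning time $T$ satisfies

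$$
\Pr(x\text{ wins},\ T>t)
=\int_t^\infty q(x)e^{-q(x)s}\prod_{z\ne x}e^{-q(z)s}\,ds
=q(x)\,e^{-t}. \tag{4}
$$

So *the winner has law $q$, and the winning time is a unit exponential whatever $q$ is.*

### Proof of the Proposition

Generate the variables in the order $Y_1,X_1,Y_2,X_2,\dots$. In round $i$, first draw $Y_i$ from its prescribed conditional law given $(X^{i-1},Y^{i-1})$. This fixes the vectors $p_i$ and $b_i$. Then draw fresh independent unit exponential distances $L_i(1),\dots,L_i(m)$, and run the race twice over them:

- At speeds $p_i$, call the winner $X_i$ and the winning time $T_i$.
- At speeds $b_i$, call the winning time $T_i'$.

Apply (4) conditionally on the history. It shows that $X_i$ has conditional law $p_i$, so $(X^n,Y^n)$ has the prescribed joint law. It also shows that $T_i$ and $T_i'$ are unit exponentials.

In the first run, horse $X_i$ is exactly at its finish line at time $T_i$. In the second run, no horse is past its finish line at time $T_i'$. Hence

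$$
b_i(X_i)\,T_i'\;\le\;L_i(X_i)\;=\;p_i(X_i)\,T_i. \tag{5}
$$

Multiplying over $i$, and then by $o(X^n)$, gives (3). ∎

### Proof of the Theorem

The growth of a strategy depends only on the law of $(X^n,Y^n)$, so we may use the construction above. Each $\log T_i$ and $\log T_i'$ has the same mean $c=\int_0^\infty e^{-t}\log t\,dt$, and this integral converges absolutely. Taking expected logarithms in (3) gives

$$
W(b)+nc\le W(p)+nc .
$$

Thus $p$ is optimal. By definition,

$$
W(p)=\mathbb E\log o(X^n)+\sum_i\mathbb E\log p_i(X_i)
=\mathbb E\log o(X^n)-H(X^n\Vert Y^n),
$$

which proves (a).

Applying (a) with constant side information shows that the best growth without $Y^n$ is $\mathbb E\log o(X^n)-\sum_iH(X_i\mid X^{i-1})$. Subtracting this from $W(p)$ proves (b). ∎

## 4. Uniqueness

The same construction identifies all optimal strategies, although the Theorem does not require this.

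**Corollary.** A strategy $b$ is optimal if and only if $b_i=p_i$ for every $i$ and every history of positive probability.

*Proof.* If the condition holds, then $S_b=S_p$ almost surely.

Conversely, suppose $W(b)=W(p)$. The logarithms of the two sides of (3) are ordered and have the same finite mean, so they agree almost surely. The right sides of (5) are positive, so each inequality (5) is almost surely an equality. This says that $X_i$ also wins the second run. By (4), its conditional law given the history is then both $p_i$ and $b_i$. ∎

## 5. In what sense the proof is simpler

| | Proof in [1, 2] | History-by-history proof | This proof |
|---|---|---|---|
| Source of optimality | Jensen's inequality | $\ln t\le t-1$, or Jensen | No horse finishes before the winner |
| Use of $\sum_x b_i(x)=1$ | Identity (1), a sum over $2n$ variables | Last step of (2) | Integral (4) |
| Ratio $b/p$, with restriction to the support | Needed | Needed | Not needed |
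| Uniqueness | Not treated | Equality case of Gibbs' inequality | The same horse wins both runs |
| Auxiliary randomness | None | None | Exponential distances |

The only inequality in the proof is (5), and it is the definition of a minimum. There is no divergence, concavity estimate or optimization lemma. The logarithm enters only in the last step, where we use that it is increasing, turns products into sums, and is integrable against $e^{-t}$.

Gibbs' inequality is a consequence of the argument, being the case $n=1$ with constant side information. Every proof of the theorem must therefore establish at least that much, and here (4) and (5) do so.

The cost is the auxiliary race. Measured by length alone, this proof does not beat (2), and I do not claim that it does. The claim is that the one analytic inequality on which the earlier proofs depend is replaced by an evident pathwise comparison, with no loss of generality.
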